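\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Enveloping definable classes and FP-injective envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\pdim}{\operatorname{p.dim}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\vp}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
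\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\begin{document}

\begin{abstract}
We prove an analogue of Bass's Theorem P for envelopes. A definable class of modules over an arbitrary ring is enveloping if and only if every countably presented module has an envelope, if and only if finitely presented modules have envelopes and direct limits of envelopes are envelopes. A further equivalent condition involves only finite systems of linear equations over finitely presented modules. The theorem applies to all tilting and cotilting classes. By the same method we characterise the rings over which every module has an FP-injective envelope. A right coherent ring $R$ has this property if and only if every finitely generated right ideal is a direct summand of a finitely generated right ideal $J$ with $R/J$ noetherian. A reduced commutative ring has it if and only if $aR/a^2R$ is noetherian for every $a\in R$. The examples include the free algebras of finite rank and some non-coherent rings.
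\end{abstract}

\maketitle

\section{Introduction}

Approximation theory studies a module through its maps to or from a class of modules which is better understood. Preenvelopes and precovers exist in great generality, but only their minimal versions, the envelopes and covers, are unique and so attach invariants to a module. A basic problem of the theory is to decide for which classes, and over which rings, the minimal versions exist.

The model for an answer is Theorem P of Bass~\cite{Bass}. Together with its proof, it describes the existence of projective covers in three ways. It can be tested on countably presented modules, it amounts to a closure property under direct limits, and it amounts to a descending chain condition. Enochs conjectured that every covering class is closed under direct limits. This holds for the left-hand classes of many cotorsion pairs \cite{AST,BS}, while Zhang~\cite{Zh} has given a counterexample assuming that there are no measurable cardinals.

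Less is known about envelopes. There are sufficient conditions, due to Enochs and Xu for right Ext-orthogonal classes \cite[Theorem 2.2.6]{Xu} and to Krause and Saor\'in for classes of pure-injective modules~\cite{KS}. Characterisations have been found for particular classes. Bazzoni~\cite{B} showed that divisible envelopes exist over a commutative domain exactly when it is almost perfect. Bazzoni and Le Gros~\cite{BLG} proved that a $1$-tilting class over a commutative ring $R$ is enveloping exactly when its Gabriel topology $\G$ is perfect and the rings $R/J$, $J\in\G$, are perfect. This settles one case of the question of when a tilting class is enveloping, see \cite[Section 13.5, Problem 1]{GT}. Their proof depends on localisation at maximal ideals and on the classification of $1$-tilting classes over commutative rings.

In this paper we consider an arbitrary definable class $\D$ over an arbitrary ring. All $n$-tilting and $n$-cotilting classes are definable (\cite{BSt}, \cite[Chapters 13 and 15]{GT}), but a definable class need not belong to a cotorsion pair, nor be closed under extensions. We show that each of the three descriptions of Bass has a counterpart (Theorem~\ref{T:main}). The class $\D$ is enveloping as soon as the countably presented modules have $\D$-envelopes, and in that case every direct limit of $\D$-envelopes is a $\D$-envelope. The chain condition concerns finite systems of linear equations which are always solvable in $\D$. Each such system must have a minimal solvable refinement, and the homogeneous parts of minimal systems must stabilise as parameters are added.

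Over a commutative ring the chain condition gives the perfectness of the rings $R/J$ in~\cite{BLG} in a few lines. It also shows that a cotilting class over a commutative noetherian ring is enveloping if and only if it is $2$-cotilting (Theorem~\ref{T:cotilting}).

Our second main result concerns the FP-injective, or absolutely pure, modules. They form a preenveloping class over every ring, although this class is definable only over right coherent rings. FP-injective envelopes exist for trivial reasons over right noetherian rings and over von Neumann regular rings. Trlifaj~\cite{Tr} showed that they can fail to exist over Pr\"ufer domains, and by~\cite{B} a Pr\"ufer domain admits them only if it is Dedekind. Commutative semihereditary rings are covered by~\cite{BLG}. We know of no earlier description for general rings, or even for commutative domains.

We prove that all right $R$-modules have FP-injective envelopes if and only if, for every finitely generated submodule $I$ of $R^n$, there is a map $h$ from $R^n$ to a finitely presented module which is injective on $I$ and has $h(R^n)/h(I)$ noetherian (Theorem~\ref{T:FP}). The envelope is then an explicit submodule of the injective envelope. For coherent rings the condition resembles the theorem of M.~Hall that a finitely generated subgroup of a free group is a free factor of a subgroup of finite index, and indeed the free algebras of finite rank satisfy it.

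Two of our tools are adapted from earlier work. Proposition~\ref{P:isolate} is a relative form of the existence of strictly atomic preenvelopes, which goes back to Makkai (see~\cite{Pr2}). The construction in Section~\ref{S:converse} follows the pattern of the construction of prime models from isolated types~\cite{Mor}. As in~\cite{BLG}, we also rely on Xu's theorem on direct sums of envelopes.

The paper is arranged as follows. After the preliminaries, Section~\ref{S:formulas} introduces minimal formulas and shows that they describe the elements of an envelope. In Section~\ref{S:necessary} we derive necessary conditions for a definable class to be enveloping, and in Section~\ref{S:converse} we prove that they are sufficient. Section~\ref{S:comm} contains the applications to commutative rings. FP-injective envelopes are treated in Section~\ref{S:FP}, and Section~\ref{S:examples} makes the criterion explicit for coherent nonsingular rings and for reduced commutative rings.

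\section{Preliminaries}

Rings are associative with unit, modules are right modules, and tuples are finite row vectors. We write $E(X)$ for the injective envelope of $X$.

Let $\D$ be a class of modules. We call a homomorphism $v\colon X\to Y$ a \emph{$\D$-extension} if every map from $X$ to a module in $\D$ factors through $v$. It need not be injective. Pushouts and transfinite compositions of $\D$-extensions are $\D$-extensions. A \emph{$\D$-preenvelope} is a $\D$-extension $\mu\colon X\to D$ with $D\in\D$. It is a \emph{$\D$-envelope} if every endomorphism $g$ of $D$ with $g\mu=\mu$ is an automorphism. The class $\D$ is \emph{enveloping} if all modules have $\D$-envelopes.

For a set $\Phi$ of homomorphisms, let $\Inj(\Phi)$ be the class of modules $D$ such that $\Hom_R(u,D)$ is surjective for all $u\in\Phi$. We call $\D$ \emph{finitary} if $\D=\Inj(\Phi)$ for a set $\Phi$ of maps $A\to B$ with $A$ finitely generated and $B$ finitely presented. Such a class is closed under direct sums and direct summands. It is \emph{definable} if the modules $A$ can be taken finitely presented too. Equivalently, $\D$ is closed under products, direct limits and pure submodules (\cite[Section 2]{CB}, \cite[Theorem 3.4.7]{Pr}).

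\begin{lem}\label{L:Xu}\cite[Theorems 1.4.4 and 1.4.6]{Xu}
Let $\D$ be a finitary class and let $\mu_n\colon X_n\to D_n$, $n\geq0$, be $\D$-envelopes such that $\bigoplus_nX_n$ has a $\D$-envelope. Then $\bigoplus_n\mu_n$ is a $\D$-envelope. If $g_n\colon D_n\to D_{n+1}$ satisfy $g_n\mu_n=0$, then for each $d\in D_0$ there is an $n$ with $g_n\cdots g_0(d)=0$.
\end{lem}

The second assertion follows from the first whether or not the $\mu_n$ are injective. Indeed, $1-\sum_n g_n$ is an automorphism of $\bigoplus_nD_n$, and the preimage of $d$ can only be $(d,g_0d,g_1g_0d,\dots)$.

A module $D$ is \emph{FP-injective} if $\Ext^1_R(H,D)=0$ for all finitely presented $H$. The FP-injective modules form the finitary class defined by the inclusions of finitely generated submodules in the modules $R^n$. A module $C$ is \emph{FP-projective} if $\Ext^1_R(C,D)=0$ for all FP-injective $D$. By Eklof's Lemma \cite[Lemma 6.2]{GT}, transfinite extensions of FP-projective modules are FP-projective.

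We use positive primitive formulas with parameters, as in~\cite{Pr}. A \emph{formula over} a module $X$ is an expression
\[
\vp(x)\colon\quad \exists z\ (xP+zQ=a),
\]
where $x,z$ are tuples of variables, $P,Q$ are matrices over $R$, and the \emph{parameter} $a$ is a tuple in $X$. For $f\colon X\to M$, let $\vp(f)$ be the set of tuples $x$ in $M$ such that $xP+zQ=f(a)$ for some $z$ in $M$. When $f=0$ this set is a group, denoted by $\Delta\vp(M)$. In general $\vp(f)$ is empty or a coset of $\Delta\vp(M)$, and $g(\vp(f))\subseteq\vp(gf)$ for every $g\colon M\to M'$.

Conjunction, existential quantification and substitution of affine expressions for variables turn formulas into formulas. In each case $\Delta$ is computed by replacing all parameters by zero. A map $v\colon X\to Y$ sends $\vp$ to the formula $v\vp$ over $Y$ with parameter $v(a)$. Thus $(v\vp)(f)=\vp(fv)$ and $\Delta(v\vp)=\Delta\vp$. Finally, formulas commute with direct limits. If $f\colon X\to M$ is the direct limit of maps $f_i\colon X_i\to M_i$, then a formula over $X$ together with a solution in $M$ comes from a formula over some $X_i$ together with a solution in $M_i$.

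\section{Envelopes and minimal formulas}\label{S:formulas}

In this section $\D$ is a finitary class. For formulas in the same free variables we write $\Delta\vp\leq\Delta\psi$ if $\Delta\vp(D)\subseteq\Delta\psi(D)$ for every $D\in\D$. Equality of $\Delta\vp$ and $\Delta\psi$ will also refer to their values on $\D$.

\begin{defn}
A formula $\vp$ over $X$ is \emph{solvable} if $\vp(f)\neq\emptyset$ for every $f\colon X\to D$ with $D\in\D$. It is \emph{minimal} if it is solvable and $\Delta\vp\leq\Delta\psi$ for every formula $\psi$ over $X$, in the same free variables, such that $\vp\wedge\psi$ is solvable.
\end{defn}

We will often use that $\vp$ is solvable whenever $\vp(v)\ne\emptyset$ for some $\D$-extension $v$.

\begin{lem}\label{L:basic}
Let $\vp$ be a formula over $X$.
\begin{enumerate}
\item[(i)] If $\vp$ is minimal and $\vp\wedge\psi$ is solvable, then $\vp(f)\subseteq\psi(f)$ for every $f\colon X\to D$ with $D\in\D$.
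\item[(ii)] If $\vp$ is minimal, then so is $\exists y\,(\vp(y)\wedge x=b+yP)$, for any tuple $b$ in $X$ and matrix $P$ of suitable sizes.
\item[(iii)] Let $\vp$ be solvable and $v\colon X\to Y$. Then $v\vp$ is solvable. If $v\vp$ is minimal, then so is $\vp$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The cosets $\vp(f)$ and $\psi(f)$ meet, and $\Delta\vp(D)\subseteq\Delta\psi(D)$.

(ii) The new formula $\theta$ is solvable. If $\theta\wedge\psi$ is solvable, then so is $\vp(y)\wedge\psi(b+yP)$. Hence $\Delta\theta(D)=\Delta\vp(D)P\subseteq\Delta\psi(D)$ for $D\in\D$.

(iii) The first claim follows from $(v\vp)(f)=\vp(fv)$. For the second, apply the first to $\vp\wedge\psi$.
\end{proof}

Let $v\colon X\to Y$ be a map and $y$ a tuple in $Y$. A formula $\vp$ over $X$ \emph{isolates} $y$ if $y\in\vp(v)$ and
\[
\vp(f)=\{g(y)\mid g\colon Y\to D,\ gv=f\}
\]
for every $f\colon X\to D$ with $D\in\D$. In particular, $\Delta\vp(D)$ then consists of the images of $y$ under the maps $Y\to D$ which vanish on $v(X)$.

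\begin{prop}\label{P:isolate}
Let $\mu\colon X\to D$ be a $\D$-envelope. Every tuple $d$ in $D$ is isolated by a formula over $X$, and every formula which isolates $d$ is minimal.
\end{prop}
\begin{proof}
Write $\D=\Inj(\Phi)$ as in the definition of a finitary class. Call a $\D$-extension $v\colon X\to Y$ \emph{atomic} if every tuple in $Y$ is isolated.

Suppose that $v$ is a pushout of a map in $\Phi$. Then $Y$ is obtained from $X$ by adjoining a tuple $z$ subject to finitely many relations $zQ=a$. A tuple in $Y$ has the form $v(b)+zP$, and it is isolated by $\exists z\,(zQ=a\wedge x=b+zP)$. So $v$ is atomic.

Let $X\to Y$ and $Y\to Z$ be atomic. Suppose that a tuple in $Z$ is isolated over $Y$ by a formula $\psi(x,b)$ with parameter $b$, and that $\vp(y)$ isolates $b$ over $X$. Extending maps in two steps, we see that $\exists y\,(\vp(y)\wedge\psi(x,y))$ isolates the tuple over $X$. So the composition is atomic. At a limit stage of a transfinite composition, a tuple comes from an earlier stage, and the map from that stage to the limit is a $\D$-extension. Thus transfinite compositions of atomic maps are atomic.

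The small object argument now gives an atomic $\D$-preenvelope $\nu\colon X\to D'$. As $\mu$ is an envelope, there are $i\colon D\to D'$ and $r\colon D'\to D$ with $i\mu=\nu$, $r\nu=\mu$ and $ri=1$. A formula which isolates $i(d)$ also isolates $d$.

Let $\vp$ isolate $d$. It is solvable because $d\in\vp(\mu)$. Suppose that $\vp\wedge\psi$ is solvable, and choose $d'\in\vp(\mu)\cap\psi(\mu)$. Then $d'=g(d)$ for an endomorphism $g$ with $g\mu=\mu$. This $g$ is invertible, so $d\in\psi(\mu)$. A map vanishing on $\mu(X)$ therefore sends $d$ into $\Delta\psi$, which shows that $\Delta\vp\leq\Delta\psi$.
\end{proof}

\begin{lem}\label{L:injective}
Let $\mu\colon X\to D$ be a $\D$-envelope and $q\colon D\to L$ a homomorphism. If every formula $\psi$ over $X$ with $\psi(q\mu)\neq\emptyset$ is solvable, then $q$ is injective.
\end{lem}
\begin{proof}
Let $\vp$ isolate $d\in\Ker q$. Then $0\in\vp(q\mu)$, so $\vp\wedge(x=0)$ is solvable. Since $\vp$ is minimal, Lemma~\ref{L:basic}(i) gives $\vp(\mu)=\{0\}$. Hence $d=0$.
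\end{proof}

\section{When a definable class is enveloping}\label{S:necessary}

In this section and the next, $\D$ is a definable class. We first show that the existence of enough envelopes forces them to commute with direct limits.

\begin{prop}\label{P:limits}
Let $\mu\colon X\to L$ be the direct limit of a direct system of $\D$-envelopes $\mu_i\colon X_i\to D_i$. Suppose that $X$ has a $\D$-envelope, and that so does $\bigoplus_{n\geq0}X_{i_n}$ for every sequence of indices $(i_n)$. Then $\mu$ is a $\D$-envelope.
\end{prop}
\begin{proof}
Let $\alpha_i\colon X_i\to X$ and $\beta_i\colon D_i\to L$ be the canonical maps, and let $\nu\colon X\to D$ be a $\D$-envelope. As $L\in\D$, there is $q\colon D\to L$ with $q\nu=\mu$. We show that $q$ is bijective.

A formula over $X$ with a solution in $L$ comes from a formula over some $X_i$ with a solution in $D_i$. The latter formula is solvable, hence so is the former. By Lemma~\ref{L:injective}, $q$ is injective.

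Let $d\in D_i$, and let $\vp$ isolate $d$ over $X_i$. Choose $s\colon D_i\to D$ with $s\mu_i=\nu\alpha_i$. Then $(\beta_i-qs)\mu_i=0$, so $(\beta_i-qs)(d)\in\Delta\vp(L)$. This element is $\beta_j(d')$ for some $j$ and some $d'\in\Delta\vp(D_j)$. As $\vp$ isolates $d$, there is $g\colon D_i\to D_j$ with $g\mu_i=0$ and $g(d)=d'$. Thus
\[
\beta_i(d)\equiv\beta_j(g(d))\pmod{q(D)}.
\]
Repeating this step, we obtain indices $i=i_0,i_1,\dots$ and maps $g_n\colon D_{i_n}\to D_{i_{n+1}}$ with $g_n\mu_{i_n}=0$, such that $\beta_i(d)$ is congruent to $\beta_{i_{n+1}}g_n\cdots g_0(d)$ for every $n$. By Lemma~\ref{L:Xu} the latter element is eventually zero. So $q$ is surjective.
\end{proof}

\begin{defn}
A \emph{chain} consists of homomorphisms $v_n\colon X_n\to X_{n+1}$ and minimal formulas $\vp_n$ over $X_n$, $n\geq0$, in the same free variables, such that each $v_n\vp_n\wedge\vp_{n+1}$ is solvable. By minimality,
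\[
\Delta\vp_0\geq\Delta\vp_1\geq\Delta\vp_2\geq\cdots.
\]
The chain is \emph{stationary} if this sequence is eventually constant.
\end{defn}

We consider the following two conditions on $\D$.
\begin{enumerate}
\item[(M)] For every solvable formula $\vp$ over a finitely presented module there is a minimal formula $\psi$ over that module, in the same free variables, such that $\vp\wedge\psi$ is solvable.
\item[(C)] Every chain over finitely presented modules is stationary.
\end{enumerate}

\begin{prop}\label{P:necessary}
If every countably presented module has a $\D$-envelope, then $\D$ satisfies {\rm(M)} and {\rm(C)}.
\end{prop}
\begin{proof}
For (M), take a solution of $\vp$ in the envelope and let $\psi$ isolate it. Then $\vp\wedge\psi$ is solvable, and $\psi$ is minimal by Proposition~\ref{P:isolate}.

For (C), let $(v_n,\vp_n)$ be a chain over finitely presented modules $X_n$. Choose envelopes $\mu_n\colon X_n\to D_n$ and tuples $d_n\in\vp_n(\mu_n)$. If $\psi_n$ isolates $d_n$, then $\vp_n$ and $\psi_n$ are minimal and their conjunction is solvable. By Lemma~\ref{L:basic}(i) they have the same solutions in $\D$, so $\vp_n$ isolates $d_n$. The same lemma gives $d_{n+1}\in\vp_n(\mu_{n+1}v_n)$. Hence there are maps $g_n\colon D_n\to D_{n+1}$ with
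\[
g_n\mu_n=\mu_{n+1}v_n,\qquad g_n(d_n)=d_{n+1}.
\]
The direct limit and all countable direct sums of the $X_n$ are countably presented. By Proposition~\ref{P:limits}, the direct limit $\mu\colon X\to L$ of the $\mu_n$ is an envelope.

Let $\chi$ isolate the common image $d$ of the $d_n$ in $L$. The tuple $d$ satisfies the image of each $\vp_n$, and $\chi$ is minimal, so $\Delta\chi\leq\Delta\vp_n$ for all $n$. For large $n$, the formula $\chi$ comes from a formula $\chi_n$ over $X_n$ which is satisfied by $d_n$. Then $\Delta\vp_n\leq\Delta\chi_n=\Delta\chi$, so the chain is stationary.
\end{proof}

\section{$\D$ is enveloping if and only if {\rm(M)} and {\rm(C)} hold}\label{S:converse}

We now construct envelopes from (M) and (C). The first step is to extend both conditions to arbitrary modules.

\begin{lem}\label{L:compact}
Let $X=\varinjlim X_j$, and let $\vp$ be a formula over $X_i$ whose image over $X$ is solvable. Then its image over $X_j$ is solvable for some $j\geq i$.
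\end{lem}
\begin{proof}
Otherwise, for every $j\geq i$ there is a map $X_j\to D_j$ with $D_j\in\D$ under which the formula has no solution. The induced maps $X_j\to\prod_{l\geq j}D_l$ form a direct system, where the products are connected by the projections. Its limit is a map from $X$ to a module in $\D$, so the formula has a solution there. Hence it has one in some $\prod_{l\geq j}D_l$, and so in $D_j$, a contradiction.
\end{proof}

\begin{lem}\label{L:all-modules}
If {\rm(M)} and {\rm(C)} hold, then they hold with arbitrary modules in place of finitely presented ones.
\end{lem}
\begin{proof}
Let $(v_n,\vp_n)$ be a chain over modules $X_n$, and write each $X_n$ as a direct limit of finitely presented modules. Using Lemma~\ref{L:compact}, choose inductively finitely presented modules $A_n$, maps $\alpha_n\colon A_n\to X_n$ and $w_n\colon A_n\to A_{n+1}$, and formulas $\vp'_n$ over $A_n$, such that $\alpha_{n+1}w_n=v_n\alpha_n$, $\alpha_n\vp'_n=\vp_n$, and $w_n\vp'_n\wedge\vp'_{n+1}$ is solvable. The $\vp_n'$ are minimal by Lemma~\ref{L:basic}(iii). As $\Delta\vp'_n=\Delta\vp_n$, the original chain is stationary by (C).

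Next let $\vp$ be solvable over $X=\varinjlim A_i$, with the $A_i$ finitely presented. We use the same letter for a formula and its images. By Lemma~\ref{L:compact} and (M), there is a minimal formula $\psi_0$ over some $A_{i_0}$ such that $\vp\wedge\psi_0$ is solvable over $A_{i_0}$. Suppose that $\psi_n$ is minimal over $A_{i_n}$ but not over $X$. Then there is a formula $\chi$ with $\psi_n\wedge\chi$ solvable over $X$ and $\Delta\psi_n\not\leq\Delta\chi$. By Lemma~\ref{L:compact} and (M) again, there are $i_{n+1}\geq i_n$ and a minimal formula $\psi_{n+1}$ over $A_{i_{n+1}}$ such that $\psi_n\wedge\chi\wedge\psi_{n+1}$ is solvable over that module. Then $\Delta\psi_{n+1}$ is strictly smaller than $\Delta\psi_n$.

By (C) the process stops, at a formula $\psi_n$ which is minimal over $X$. Lemma~\ref{L:basic}(i) gives $\psi_n(f)\subseteq\dots\subseteq\psi_0(f)\subseteq\vp(f)$ for all maps $f$ from $X$ to $\D$. So $\vp\wedge\psi_n$ is solvable.
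\end{proof}

We call a $\D$-extension $v\colon X\to Y$ \emph{tight} if every tuple in $Y$ lies in $\vp(v)$ for some minimal formula $\vp$ over $X$.

\begin{lem}\label{L:tight-comp}
Transfinite compositions of tight maps are tight.
\end{lem}
\begin{proof}
At a limit stage every tuple comes from an earlier stage. So it suffices to compose two tight maps $v\colon X\to Y$ and $w\colon Y\to Z$. A given tuple in $Z$ satisfies a minimal formula $\psi(x,b)$ over $Y$, and the parameter $b$ satisfies a minimal formula $\vp(y)$ over $X$. The tuple then satisfies
\[
\theta(x)\colon\quad\exists y\,(\vp(y)\wedge\psi(x,y)).
\]
Thus $\theta$ is solvable, and we claim that it is minimal.

Let $\chi(x)$ be a formula over $X$ with $\theta\wedge\chi$ solvable, and let $\eta(y)$ be $\exists x\,(\psi(x,y)\wedge\chi(x))$. Then $\vp\wedge\eta$ is solvable, so $\vp(f)\subseteq\eta(f)$ for all maps $f$ from $X$ to $\D$. For a map $g$ from $Y$ to $\D$ we get $g(b)\in\vp(gv)\subseteq\eta(gv)$. This says that $\psi(x,b)\wedge v\chi$ is solvable over $Y$. By minimality, every solution of $\psi(x,0)$ in a module $D\in\D$ lies in $\Delta\chi(D)$.

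Now let $x\in\Delta\theta(D)$, with witness $y\in\Delta\vp(D)\subseteq\Delta\eta(D)$. There is $x'\in\Delta\chi(D)$ such that $\psi(x',y)$ holds. Then $\psi(x-x',0)$ holds, and so $x\in\Delta\chi(D)$.
\end{proof}

\begin{lem}\label{L:tight-solve}
Assume {\rm(M)} and {\rm(C)}. For every solvable formula $\vp$ over a module $X$ there is a tight map $v\colon X\to Y$ with $\vp(v)\neq\emptyset$.
\end{lem}
\begin{proof}
Let $\rho_0(y_0)$ be the system of equations obtained from $\vp$ by removing the quantifiers. Given a solvable system of equations $\rho_n(y_n)$ over $X$, use Lemma~\ref{L:all-modules} to choose a minimal formula $\psi_n(y_n)$ with $\rho_n\wedge\psi_n$ solvable. Write $\psi_n$ as $\exists z_n\,\sigma_n(y_n,z_n)$, where $\sigma_n$ is a system of equations and the variables $z_n$ are new. Put $y_{n+1}=(y_n,z_n)$ and $\rho_{n+1}=\rho_n\wedge\sigma_n$. This system is again solvable.

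Let $v\colon X\to Y$ be obtained by adjoining all these variables to $X$, subject to all the equations $\rho_n$. Then $\vp(v)\neq\emptyset$, and $y_n$ satisfies $\psi_n$ in $Y$. Every tuple in $Y$ has the form $v(b)+y_nP$, so it satisfies a minimal formula by Lemma~\ref{L:basic}(ii).

It remains to factor a map $f\colon X\to D$ with $D\in\D$ through $v$. By Lemma~\ref{L:basic}(i), $\psi_n(f)\subseteq\rho_n(f)$ for every $n$ and every such $f$. Hence the $y_n$-part of a solution of $\psi_{n+1}$ satisfies $\psi_n$, and so $\psi_n\wedge\exists z_n\,\psi_{n+1}$ is solvable. By minimality of $\psi_n$, every element of $\psi_n(f)$ extends to an element of $\psi_{n+1}(f)$. We can therefore choose compatible elements of all the sets $\psi_n(f)$. They satisfy all the $\rho_n$ and define the required map $Y\to D$.
\end{proof}

\begin{prop}\label{P:sufficient}
If {\rm(M)} and {\rm(C)} hold, then $\D$ is enveloping.
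\end{prop}
\begin{proof}
Let $X=Y_0$ be a module. Given $Y_n$, well-order the solvable formulas over $Y_n$ and apply Lemma~\ref{L:tight-solve} to their images one after another. By Lemma~\ref{L:tight-comp} we obtain a tight map $Y_n\to Y_{n+1}$ under which all of them have solutions. The map $\mu\colon X\to D=\varinjlim Y_n$ is tight. By Lemma~\ref{L:compact}, every solvable formula over $D$ has a solution in $D$.

Write $\D=\Inj(\Phi)$, where $\Phi$ consists of maps between finitely presented modules. The problem of extending a map $A\to D$ along a map $A\to B$ in $\Phi$ is a finite system of equations over $D$. It is solvable, so it has a solution in $D$. Hence $D\in\D$, and $\mu$ is a preenvelope.

Let $g$ be an endomorphism of $D$ with $g\mu=0$. We show that $g$ is locally nilpotent. Then $1-g$ is invertible, which proves that $\mu$ is an envelope. Let $d\in D$, put $d_n=g^n(d)$, and choose minimal formulas $\vp_n$ over $X$ with $d_n\in\vp_n(\mu)$. Applying $g$ gives $d_{n+1}\in\Delta\vp_n(D)$. So if $v_n\colon X\to X$ is the zero map, then $d_{n+1}$ satisfies $v_n\vp_n\wedge\vp_{n+1}$. Thus $(v_n,\vp_n)$ is a chain.

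By Lemma~\ref{L:all-modules}, $\Delta\vp_n=\Delta\vp_{n+1}$ for some $n$. Then $d_{n+1}$ lies both in $\vp_{n+1}(\mu)$ and in $\Delta\vp_{n+1}(D)$, so $0\in\vp_{n+1}(\mu)$. Hence $\vp_{n+1}\wedge(x=0)$ is solvable, and $d_{n+1}=0$ by Lemma~\ref{L:basic}(i).
\end{proof}

Together with the previous section, this gives our first main result.

\begin{thm}\label{T:main}
Let $R$ be a ring and $\D$ a definable class of $R$-modules. The following are equivalent.
\begin{enumerate}
\item[(i)] $\D$ is enveloping.
\item[(ii)] Every finitely presented module has a $\D$-envelope, and every direct limit of $\D$-envelopes is a $\D$-envelope.
\item[(iii)] Every countably presented module has a $\D$-envelope.
\item[(iv)] $\D$ satisfies {\rm(M)} and {\rm(C)}.
\end{enumerate}
In particular, these conditions are equivalent for every $n$-tilting class and every $n$-cotilting class.
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii) is Proposition~\ref{P:limits}.

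(ii)$\Rightarrow$(iii) A countably presented module is the direct limit of a sequence of finitely presented modules, and the maps of the sequence extend to their envelopes.

(iii)$\Rightarrow$(iv) is Proposition~\ref{P:necessary}.

(iv)$\Rightarrow$(i) is Proposition~\ref{P:sufficient}.
\end{proof}

\section{Enveloping definable classes over commutative rings}\label{S:comm}

In this section $R$ is commutative, so multiplication by scalars provides direct systems and chains.

\begin{cor}\label{C:scalars}
Let $\D$ be an enveloping definable class.
\begin{enumerate}
\item[(i)] If $\mu$ is a $\D$-envelope and $F$ is flat, then $\mu\otimes_RF$ is a $\D$-envelope. In particular, $\D$-envelopes commute with localisation.
\item[(ii)] If $\vp$ is a minimal formula, $D\in\D$ and $r_0,r_1,\ldots\in R$, then the sequence of groups $\Delta\vp(D)\,r_0\cdots r_n$ is eventually constant.
\end{enumerate}
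\end{cor}
\begin{proof}
(i) Write $F$ as a direct limit of free modules of finite rank, and apply Lemma~\ref{L:Xu} and Theorem~\ref{T:main}.

(ii) Let $\vp$ be a formula over $X$, and let $v_n\colon X\to X$ be multiplication by $r_n$. The formula $\vp_n(x)$ given by $\exists y\,(\vp(y)\wedge x=yr_0\cdots r_{n-1})$ is minimal by Lemma~\ref{L:basic}(ii). If $y\in\vp(f)$, then $yr_0\cdots r_n\in\vp_n(fv_n)\cap\vp_{n+1}(f)$. So $(v_n,\vp_n)$ is a chain. It is stationary by Theorem~\ref{T:main} and Lemma~\ref{L:all-modules}.
\end{proof}

\begin{rem}
This explains the perfect rings in the theorem of Bazzoni and Le Gros. Let $u\colon R\to U$ be an injective flat ring epimorphism with Gabriel topology $\G$ and cokernel $K$, and suppose that the $\G$-divisible modules form an enveloping class. By \cite[Sections 6 and 7]{BLG}, $u$ is an envelope, and each endomorphism of $K$ acts as a scalar on any finitely generated submodule. So if $\vp$ isolates a tuple in $U$ with image $\bar z$ in $K$, then
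\[
\Delta\vp(K)=\bar zR\cong R/\Ann(\bar z).
\]
By Corollary~\ref{C:scalars}(ii) this ring has the descending chain condition on principal ideals, that is, it is perfect. The ideals $\Ann(\bar z)$ form a basis of $\G$ by \cite[Section 4]{BLG}.
\end{rem}

For a set $\clS$ of modules, let $\clS^\top$ be the class of modules $M$ with $\Tor_i^R(S,M)=0$ for all $S\in\clS$ and $i\geq1$. Over a commutative noetherian ring, the $n$-cotilting classes are exactly the classes $\clS^\top$ where $\clS$ consists of finitely generated modules of projective dimension at most $n$, by \cite[Theorem 4.2]{APST}.

\begin{thm}\label{T:cotilting}
Let $R$ be commutative noetherian and let $\clS$ be a set of finitely generated modules of finite projective dimension. Then $\clS^\top$ is enveloping if and only if $\pdim S\leq2$ for all $S\in\clS$. Thus a cotilting class over $R$ is enveloping if and only if it is $2$-cotilting.
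\end{thm}
\begin{proof}
The class $\D=\clS^\top$ is definable and contains the flat modules. For a map $f$ between modules in $\D$ we have $\Tor_i^R(S,\Ker f)\cong\Tor_{i+2}^R(S,\Coker f)$ for $i\geq1$. So if the bound holds, then $\D$ is closed under kernels, and hence under all limits as well as direct limits. It is then reflective by \cite[Theorem 2.48]{AR}, and reflections are envelopes.

Conversely, suppose that $\D$ is enveloping and that $\pdim_{R_\m}S_\m\geq3$ for some $S\in\clS$ and some maximal ideal $\m$. By the Auslander--Buchsbaum formula, some $r\in\m$ is regular on $R_\m$. For a minimal formula $\vp$ in one variable, $N=\Delta\vp(R_\m)$ is an ideal of $R_\m$, and $Nr^n=Nr^{n+1}$ for some $n$ by Corollary~\ref{C:scalars}(ii). Nakayama's Lemma gives $Nr^n=0$, so $N=0$.

Let $0\to X\to F_1\to F_0\to R/\m\to0$ be exact, with $F_0,F_1$ free $R_\m$-modules of finite rank. Let $\mu\colon X\to D$ be a $\D$-envelope, and extend the inclusion of $X$ to $s\colon D\to F_1$. The composition $D\to F_0$ vanishes on $\mu(X)$. It sends an element isolated by $\vp$ into $\Delta\vp(F_0)=0$, so it is zero. Hence $s(D)\subseteq X$, and $X$ is a direct summand of $D$. This gives $\Tor_3^R(S,R/\m)\cong\Tor_1^R(S,X)=0$, a contradiction.
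\end{proof}

\section{When the class of FP-injective modules is enveloping}\label{S:FP}

Now $R$ is an arbitrary ring and $\D$ is the class of FP-injective modules. This class need not be definable, but it is finitary, so Section~\ref{S:formulas} applies. Its preenvelopes are injective maps, and we regard them as inclusions.

\begin{lem}\label{L:finite-over}
Let $X\subseteq D$ be an FP-injective envelope, and let $X\subseteq Y\subseteq D$ with $Y/X$ finitely generated.
\begin{enumerate}
\item[(i)] The inclusion $Y\subseteq D$ is an FP-injective preenvelope.
\item[(ii)] There are a module $B\supseteq X$ with $B/X$ finitely presented and a map $Y\to B$ which is the identity on $X$.
\end{enumerate}
\end{lem}
\begin{proof}
Let the tuple $d$ generate $Y$ over $X$, and let $\vp(x)$, given by $\exists z\,(xP+zQ=a)$, isolate $d$. Form $B$ by adjoining $x,z$ to $X$ subject to $xP+zQ=a$. There is a map $B\to D$ extending the inclusion of $X$ and sending $x$ to $d$. So $X$ embeds in $B$, and $B/X$ is finitely presented. Let $B'\subseteq B$ be generated by $X$ and $x$. Then $B/B'$ is finitely presented, and $B'$ maps onto $Y$.

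(i) Let $f\colon Y\to D'$ with $D'$ FP-injective. The composition $B'\to Y\to D'$ extends to $B$, so $f(d)\in\vp(f|_X)$. As $\vp$ isolates $d$, there is a map $D\to D'$ which agrees with $f$ on $X$ and on $d$.

(ii) The tuple $x$ satisfies $\vp$ in $E(B)$. So there is a map $D\to E(B)$ which is the identity on $X$ and sends $d$ to $x$. It maps $Y$ into $B$.
\end{proof}

\begin{prop}\label{P:noetherian}
Let $X\subseteq D$ be an FP-injective envelope. Suppose that every submodule of $D$ which contains $X$ and is countably generated over $X$ has an FP-injective envelope. Then every finitely generated submodule of $D/X$ is noetherian.
\end{prop}
\begin{proof}
Consider submodules $X\subseteq X_0\subseteq X_1\subseteq\dots\subseteq Y\subseteq D$ such that $Y/X$ and all $X_n/X$ are finitely generated. Put $X'=\bigcup_nX_n$. We must show that $X'=X_n$ for some $n$.

We claim that $X'\subseteq D$ is an envelope. Let $X'\subseteq D'$ be an envelope. Choose $q\colon D'\to D$ which is the identity on $X'$, and $s\colon D\to D'$ which is the identity on $X$. Then $qs$ is an automorphism, so $q$ is surjective. A formula over $X'$ has its parameter in some $X_n$. If it has a solution in $D$, then it is solvable over $X_n$ by Lemma~\ref{L:finite-over}(i), and hence over $X'$. So $q$ is injective by Lemma~\ref{L:injective}, and the claim follows.

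Now consider the map
\[X'\longrightarrow\bigoplus_nE(D/X_n),\qquad x\longmapsto(x+X_n)_n.
\]
Its target is FP-injective, so it extends to a map $t$ on $D$. As $t(X)=0$, the module $t(Y)$ is finitely generated and lies in a finite subsum. The $n$-th component of $t$ therefore vanishes on $X'$ for large $n$, that is, $X'=X_n$.
\end{proof}

For the converse, let $\C$ be the class of modules all of whose quotients are FP-projective. Write $\C^{\perp_1}$ for the class of modules $D$ with $\Ext^1_R(C,D)=0$ for all $C\in\C$.

\begin{lem}\label{L:torsion}
The class $\C$ is a torsion class. It contains the direct limit of every sequence $H_0\to H_1\to\cdots$ of finitely presented modules in which all maps have noetherian image.
\end{lem}
\begin{proof}
Clearly $\C$ is closed under quotients. A quotient of a transfinite extension of modules in $\C$ is a transfinite extension of quotients of those modules. So $\C$ is closed under extensions and direct sums, by Eklof's Lemma.

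Let $C$ be a quotient of $\varinjlim H_n$, and let $G_n$ be the image of $H_n$ in $C$. The image $N_n$ of $H_n$ in $H_{n+1}$ is noetherian, so the kernel $L_n$ of $N_n\to G_n$ is finitely generated. Thus $G_n$ embeds in the finitely presented module $H'_n=H_{n+1}/L_n$, and the map $H'_n\to C$ restricts to the inclusion of $G_n$.

Let $0\to D\to M\to C\to0$ be exact with $D$ FP-injective. We construct compatible sections over the $G_n$, starting with $G_{-1}=0$. Suppose that a section $s$ over $G_{n-1}$ is given. Lift $H'_n\to C$ to $t\colon H'_n\to M$. The difference $s-t|_{G_{n-1}}$ takes values in $D$, and it extends to a map $H'_n\to D$ because $H_n'/G_{n-1}$ is finitely presented. Add this extension to $t$ and restrict to $G_n$. The result is a section extending $s$. As $C=\bigcup_nG_n$, the sequence splits.
\end{proof}

\begin{lem}\label{L:construct}
Suppose that every module in $\C^{\perp_1}$ is FP-injective. For a module $X$, let $D/X$ be the largest submodule of $E(X)/X$ which lies in $\C$. Then $X\subseteq D$ is an FP-injective envelope.
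\end{lem}
\begin{proof}
For $C\in\C$, the group $\Ext^1_R(C,D)$ is a quotient of $\Hom_R(C,E(X)/D)=0$. So $D$ is FP-injective. Since $D/X$ is FP-projective, $X\subseteq D$ is a preenvelope. An endomorphism of $D$ which is the identity on $X$ extends to an automorphism of $E(X)$. The induced automorphism of $E(X)/X$ maps $D/X$ onto itself, so the endomorphism is bijective.
\end{proof}

We can now prove our second main result.

\begin{thm}\label{T:FP}
The following are equivalent for a ring $R$.
\begin{enumerate}
\item[(i)] Every right $R$-module has an FP-injective envelope.
\item[(ii)] Every countably generated right $R$-module has an FP-injective envelope.
\item[(iii)] For every $n$ and every finitely generated submodule $I\subseteq R^n$, there is a map $h$ from $R^n$ to a finitely presented module such that $h|_I$ is injective and $h(R^n)/h(I)$ is noetherian.
\end{enumerate}
If $R$ is right coherent, they are also equivalent to the following.
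\begin{enumerate}
\item[(iv)] For every finitely generated right ideal $I$ there is a finitely generated right ideal $L$ such that $I\cap L=0$ and $R/(I\oplus L)$ is noetherian.
\end{enumerate}
When {\rm(i)} holds, FP-injective envelopes are the essential extensions described in Lemma~\ref{L:construct}, and their cokernels are sums of noetherian modules.
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii) Let $I\subseteq D$ be an envelope, and extend it to a map $R^n\to D$ with image $Y$. Then $Y/I$ is noetherian by Proposition~\ref{P:noetherian}. Composing with the map of Lemma~\ref{L:finite-over}(ii), we get $h\colon R^n\to B$ which is the identity on $I$, with $h(R^n)/I$ noetherian and $B/I$ finitely presented. The pushout of $R^n\leftarrow I\to B$ is an extension of $B/I$ by $R^n$, so it is finitely presented. The maps $h$ and $1_B$ retract it onto $B$. Hence $B$ is finitely presented.

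(iii)$\Rightarrow$(i) Condition (iii) remains true with any finitely presented module $Z=R^n/N$ in place of $R^n$. Indeed, apply it to the preimage of $I\subseteq Z$ in $R^n$, and factor out $h(N)$ from the target.

Given a finitely generated $I\subseteq Z_0=R^n$, we can therefore construct maps $Z_0\to Z_1\to\cdots$ of finitely presented modules containing $I$, which are the identity on $I$ and are such that each $Z_m/I\to Z_{m+1}/I$ has noetherian image. For $Z=\varinjlim Z_m$ we have $Z/I\in\C$ by Lemma~\ref{L:torsion}. If $D\in\C^{\perp_1}$, then every map $I\to D$ extends to $Z$, and hence to $R^n$. So $D$ is FP-injective, and Lemma~\ref{L:construct} applies. With Proposition~\ref{P:noetherian}, this also proves the last assertion.

Let $R$ be right coherent. Then (iii) gives (iv) with $L=\Ker h$. Conversely, assume (iv) and let $D\in\C^{\perp_1}$. The module $R/(I\oplus L)$ is finitely presented and noetherian, so it lies in $\C$. Thus a map $I\to D$ extends first to $I\oplus L$ and then to $R$. By coherence, each finitely presented module has a finite filtration with cyclic finitely presented factors. Hence $D$ is FP-injective, and Lemma~\ref{L:construct} gives (i).
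\end{proof}

\begin{cor}
Over a right Ore domain, and in particular over a commutative domain, every right module has an FP-injective envelope if and only if the ring is right noetherian.
\end{cor}
\begin{proof}
Apply (iii) to a nonzero principal right ideal $I$. As $I$ is essential, $h$ is injective, so $R/I$ is noetherian. It follows that every right ideal is finitely generated. Conversely, over a right noetherian ring the FP-injective modules are injective.
\end{proof}

\section{The case of nonsingular rings and of reduced rings}\label{S:examples}

For coherent nonsingular rings, Theorem~\ref{T:FP} takes the same shape as the main theorem of~\cite{BLG}, with no commutativity assumption. We refer to \cite[Chapters VI, IX and XI]{St} for Gabriel topologies and perfect localisations.

\begin{cor}
Let $R$ be right coherent and right nonsingular, for example right semihereditary. Every right module has an FP-injective envelope if and only if there is an injective ring epimorphism $R\to U$ such that ${}_RU$ is flat, $U$ is von Neumann regular, and $R/J$ is noetherian for every right ideal $J$ with $JU=U$.
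\end{cor}
\begin{proof}
Suppose that $U$ exists, and let $I$ be a finitely generated right ideal. Then $IU$ has a principal complement in $U$. Every right ideal of a perfect localisation is generated by its intersection with $R$, so this complement is $LU$ for a finitely generated right ideal $L$ of $R$. Then $L$ is as in Theorem~\ref{T:FP}(iv).

Conversely, suppose that envelopes exist. By Theorem~\ref{T:FP}(iii) and coherence, for each finitely generated $I\subseteq R^n$ there is a finitely generated $L$ with $I\cap L=0$ and $R^n/(I\oplus L)$ noetherian. Enlarge $L$ to be maximal with $I\cap L=0$. It remains finitely generated, and now $I\oplus L$ is essential in $R^n$.

Let $\G$ consist of the right ideals which contain a finitely generated essential right ideal. Coherence, together with the closure of singular modules under extensions over a nonsingular ring, shows that $\G$ is a faithful Gabriel topology. Moreover $R/J$ is noetherian for $J\in\G$. Put $U=R_\G$.

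Let $J\in\G$ be generated by $j_1,\dots,j_n$, let $I$ be the kernel of the corresponding map $R^n\to J$, and choose $L$ as above. Then $L$ maps isomorphically onto some $J'\subseteq J$ with $J/J'$ singular, so $J'\in\G$. The components of the inverse map $J'\to R^n$ define $q_1,\dots,q_n\in U$ with $\sum_ij_iq_i=1$. Hence $JU=U$ for all $J\in\G$, and $R\to U$ is a perfect localisation with topology $\G$ by \cite[Proposition XI.3.4]{St}. Finally, a finitely generated right ideal of $U$ has the form $IU$ with $I\subseteq R$ finitely generated, and $IU\oplus LU=U$ for the corresponding $L$. So $U$ is regular.
\end{proof}

\begin{expl}
Every module over the free algebra $R=k\langle x_1,\dots,x_r\rangle$ over a field $k$ has an FP-injective envelope. The ring is coherent, and condition (iv) is known from the work of Lewin~\cite{Lew} and of Rosenmann and Rosset~\cite{RR}. We recall the reason.

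Let $I$ be generated by polynomials of degree at most $m$, where $m\geq1$. Let $V_j$ be the image in $R/I$ of the polynomials of degree at most $j$, and write $V_m=V_{m-1}\oplus W$. Make $P=V_m\oplus(W^r\otimes_kR)$ into a module in which the second summand is a free submodule, as follows. The variable $x_i$ acts on $V_{m-1}$ as in $R/I$, and sends $w\in W$ to the $i$-th copy of $w\otimes1$. The map $R\to P$ with $1\mapsto 1+I$ is surjective and kills $I$, and the induced map is inverse to the evident map $P\to R/I$. So $R/I$ has a finitely generated free submodule of finite codimension. Lifting it to $R$ gives $L$.
\end{expl}

For reduced commutative rings the criterion involves only single elements, and coherence plays no role.

\begin{thm}\label{T:reduced}
Let $R$ be a commutative ring. If every module has an FP-injective envelope, then $aR/a^2R$ is noetherian for every $a\in R$. If $R$ is reduced, the converse holds.
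\end{thm}
\begin{proof}
Apply Theorem~\ref{T:FP}(iii) to $aR\subseteq R$. As $aR\cap\Ker h=0$, we have $\Ker h\subseteq\Ann(a)$. So $aR/a^2R\cong R/(aR+\Ann(a))$ is a quotient of the noetherian module $h(R)/h(aR)$.

For the converse, note first that the maps in the sequence
\[
R/a^mR\xrightarrow{\ a\ }R/a^{m+1}R\xrightarrow{\ a\ }R/a^{m+2}R\xrightarrow{\ a\ }\cdots
\]
have noetherian images, so its limit lies in $\C$ by Lemma~\ref{L:torsion}. Suppose that $C=Ca$ and that each element of $C$ is killed by a power of $a$. Then $C$ is a sum of images of such limits, and hence $C\in\C$.

By Lemma~\ref{L:construct} it suffices to show that every $D\in\C^{\perp_1}$ is FP-injective. Fix a finite matrix over $R$ with $n$ columns. For a reduced quotient ring $S$ of $R$, let $I_S\subseteq S^n$ be the span of its rows. We prove that every $R$-linear map $f\colon I_S\to D$ extends to $S^n$, by induction on the number of minors of the matrix, of all positive sizes, which are nonzero in $S$. The case $S=R$ is what we need.

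If all minors vanish in $S$, then $I_S=0$. Otherwise let $a$ be a minor which is nonzero in $S$ and has the largest possible size. Then $I_S[a^{-1}]$ is a direct summand of $S[a^{-1}]^n$. Let $p$ be a projection onto it. Put $\mathfrak b=\sqrt{aS}$ and $I'=I_S\cap\mathfrak bS^n$. As $S$ is reduced, multiplication by $a$ is injective on $\mathfrak b$, so $I'$ embeds in $I_S[a^{-1}]$. Since $I'\supseteq aI_S$, the cokernel lies in $\C$ by the observation above. Thus $f|_{I'}$ extends to $g\colon I_S[a^{-1}]\to D$.

The composition $f'$ of the localisation map $S^n\to S[a^{-1}]^n$ with $gp$ agrees with $f$ on $I'$. Hence $f-f'|_{I_S}$ factors through $I_S/I'=I_{S/\mathfrak b}$. The ring $S/\mathfrak b$ is reduced and $a$ vanishes in it, so by induction this map extends to $(S/\mathfrak b)^n$. Composing with $S^n\to(S/\mathfrak b)^n$ and adding $f'$, we obtain an extension of $f$.
\end{proof}

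The next example shows that the existence of FP-injective envelopes does not imply coherence.

\begin{expl}
Let $R=k[x_1,x_2,\dots]/(x_ix_j\mid i\neq j)$ for a field $k$. This ring is reduced. It is not coherent, as $\Ann(x_1)$ is not finitely generated. Let $a\in R$ involve only $x_1,\dots,x_r$. For $j>r$, the element $x_j$ lies in $\Ann(a)$ if the constant term of $a$ is zero, and in $aR$ otherwise. So $R/(aR+\Ann(a))$ is noetherian, and every $R$-module has an FP-injective envelope.
\end{expl}

Reducedness cannot be omitted from Theorem~\ref{T:reduced}.

\begin{expl}
Let $R=k\oplus V$, where $V$ is an infinite dimensional vector space and $V^2=0$. Each $aR/a^2R$ has length at most one. Suppose that $h\colon R\to Z$ is as in Theorem~\ref{T:FP}(iii) for $I=kv$, where $0\neq v\in V$. Then $z=h(1)$ is killed by a subspace $V'\subseteq V$ of finite codimension. Also $z\notin ZV$, because $zv\neq0$. So $z$ is the image of a basis element $e$ in a minimal presentation $Z=R^m/N$. Here $N\subseteq VR^m$ is finite dimensional, yet it contains $eV'$. This contradiction shows that the FP-injective $R$-modules do not form an enveloping class.
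\end{expl}

For coherent rings and for reduced commutative rings, we have seen that the case $n=1$ of Theorem~\ref{T:FP}(iii) implies the whole condition. We do not know whether this is true in general.

\begin{ques}
Over an arbitrary ring, is it enough to impose condition {\rm(iii)} of Theorem~\ref{T:FP} on finitely generated right ideals?
\end{ques}

\end{document}
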